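\documentclass[12pt,tightenlines,eqsecnum,nofootinbib,amsmath,amssymb,aps,prd]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\f}{\frac}
\newcommand{\e}{\epsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\bw}{\bar{w}}
\newcommand{\dd}{{\rm d}}
\newcommand{\Op}{{\rm Op}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hg}{\mathcal{H}_{\rm geo}}
\newcommand{\Pp}{\Psi_{\rm phy}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}

\begin{document}

\title{Sharp limits of the classical background approximation for a
quantum field on a quantum cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In loop quantum cosmology, quantum field theory on a classical
space-time is expected to emerge from a constraint in which the
geometry is also quantum. We determine how far this is true for one
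mode of a scalar field in the solvable k=0 model. Let $p$ be the
momentum of the clock field in Planck units and $\theta$ the phase
accumulated by the mode on either side of the bounce. For every
self-adjoint realization of the constraint, we prove that the effective
space-time reproduces the state of the mode with error $O(\theta^2/p)$
in trace norm. For relativistic modes prepared near the bounce, in a
state without definite parity, no state of geometry and no classical
metric can improve this order. The reason is that the conformal times
before and after the bounce do not commute. We find the sharp constant
in the resulting bound on entanglement. At $\theta\sim\sqrt{p}$, where
the energy of the mode is still negligible, we obtain in closed form
the law that replaces propagation on a classical metric.
\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

The theory of primordial perturbations places quantum fields on a
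classical Friedmann-Lema\^{\i}tre-Robertson-Walker (FLRW) background.
In loop quantum cosmology (LQC) the background is itself quantum, and
its singularity is replaced by a bounce \cite{aps,acs}. One then has to
explain why, and over what range of scales, a field behaves as though
there were a single classical metric.

The standard explanation is due to Ashtekar, Kami\'nski and Lewandowski
(AKL) \cite{akl}. They coupled a mode of a scalar field to the quantum
constraint and took its square root, using a homogeneous massless field
$T$ as a clock. They then expanded the square root to first order,
assumed that the state stays a product of a geometry state and a field
state, and replaced geometric operators by expectation values. The
outcome is the Schr\"odinger equation on a classical metric, now called
the dressed metric. The scheme has been extended to cosmological
perturbations \cite{aan} and to mode dependent metrics \cite{adl}.
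Related approximations underlie the hybrid \cite{hybrid} and
Born-Oppenheimer \cite{bo} approaches. The product assumption is still
the usual starting point \cite{review}, and it is tested by checking
that the energy density of the field is small \cite{aan}.

Two difficulties have since come to light. First, the expectation
values that define the dressed metric diverge under evolution
\cite{kam,kkl}. A cut-off was proposed in \cite{kkl}, but the
approximation itself was still assumed. Second, products do not stay
products. This has been seen numerically in quantum cosmologies
\cite{hs,bmp} and perturbatively for coupled oscillators \cite{tz}. We
know of no published error bound for the AKL reduction, nor of a result
saying whether a better state of geometry could suppress the
entanglement. We therefore ask: \emph{What is the best accuracy with
which any classical metric can describe a field on any state of the
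quantum geometry?}

In this paper we answer this question for the AKL model. Let $p$ be the
momentum of $T$ in Planck units, which is also the volume at the bounce
up to a constant. Let $\theta$ be the phase through which the mode
oscillates between the bounce and either end of the time interval
considered. For a massless field, $\theta$ is the wave number times the
elapsed conformal time. Under the assumptions listed in sections
\ref{s2} and \ref{s3}, we show the following.
\begin{itemize}
\item For sharply peaked geometries, the exact state of the mode
  differs from its state on the effective space-time by
  $O(\theta^2/p)$ in trace norm (Result 1).
\item At $\theta\sim\sqrt p$ and for Gaussian geometries, the classical
  evolution is followed by phase diffusion and a phase quadratic in the
  particle number. We give both explicitly, with error $O(p^{-1/2})$
  (Result 2).
\item For relativistic modes in a state without definite parity,
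  \emph{every} geometry that bounces near the initial time becomes
  entangled with the mode by an amount of order $\theta^2/p$. We find
  the sharp constant (Result 3). The optimal error of any classical
  description is thus of order $\min(1,\theta^2/p)$ (Result 4).
\end{itemize}
The constants do not depend on the wave number, the length of the time
interval or the self-adjoint extension of the constraint. No
expectation value of the volume is used.

Several of the underlying ideas are known. Light cone fluctuations were
studied in \cite{ford}, and decoherence due to imperfect clocks in
\cite{gpp}. Bojowald \cite{mb} found an uncertainty relation between
volume fluctuations before and after the bounce (see also \cite{kp}).
Corrections quadratic in the matter Hamiltonian appear in the formal
expansion of \cite{ks}, and non-Gaussianity was proposed as a signature
of quantum gravity in \cite{howl}. What we add is control of the exact
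constrained dynamics up to $\theta\sim\sqrt p$, and an optimal bound
that holds for all states of geometry, however spread or squeezed.

Section \ref{s2} describes the background and the operator estimates we
need. Section \ref{s3} introduces the field on classical and on quantum
backgrounds, and section \ref{s4} compares the two. Section \ref{s5}
discusses the consequences.\\

\emph{Remark:} Like AKL, we treat one mode on the k=0, $\Lambda=0$
model with spatial topology $\mathbb{T}^3$, and we keep only the
homogeneous part of the constraint. All results are statements about
this truncated theory.

\section{Background quantum geometry}
\label{s2}

We first describe the effective space-times, then the quantum states,
and finally the calculus that relates operators to phase space
functions.

\subsection{Phase space and effective space-times}
\label{s2.1}

Let $\gamma$ be the Barbero-Immirzi parameter, $\lambda^2$ the area gap
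and $\ell$ the coordinate size of the torus. We use the time
$t=\sqrt{12\pi G}\,T$, fix a large number $p$ and put $\e=1/p$. The
volume, the scale factor and the clock momentum are written as
\be V=4\pi\gamma\lambda\ell_{\rm Pl}^2\,p\,x,\qquad a=a_*x^{1/3},\qquad
P_T=\hbar\sqrt{12\pi G}\;p\,j, \ee
where $a_*$ is fixed by $V=\ell^3a^3$. The phase space is the cylinder
of points $z=(x,\beta)$, with $\beta$ the holonomy angle and
$\{A,B\}=\partial_\beta A\,\partial_xB-\partial_xA\,\partial_\beta B$.
On the region $x>0$, $0<\beta<\pi$, the functions
\be j=x\sin\beta,\qquad t_B=\ln\tan(\beta/2) \ee
satisfy $\{t_B,j\}=1$. The effective trajectory through $z$ at $t=0$
bounces at $t=t_B$. Its volume and metric are
\begin{align}
x_t&=x(\cosh t+\cos\beta\,\sinh t)=j\cosh(t-t_B), \label{traj}\\
g_z&=-\Big(\f{\gamma\lambda\,x_t}{3j}\Big)^2\dd t^2
     +a_*^2\,x_t^{2/3}\,\dd\vec{x}^{\,2}. \label{metric}
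\end{align}

Fix $0<j_1<1<R$ and consider the compact set
\be \K=\{z:\ j_1\le j\le 1,\ \ 0<x\le R\}. \ee
Its points are the universes with clock momentum of order $p$ that
bounce within a bounded time of $t=0$. We also fix a compact
neighborhood $\K'$ of $\K$ within $x>0$, $0<\beta<\pi$, and a smooth
cut-off $0\le\chi\le1$ that is supported in $\K'$ and equals $1$ near
$\K$.

\subsection{Quantum FLRW states}
\label{s2.2}

The gravitational part of the constraint is the operator of solvable
LQC \cite{acs},%
\footnote{The expression printed in \cite{akl} contains misprints. The
operator (\ref{Theta}) has the required large volume limit
$-12\pi G(\nu\partial_\nu)^2$.}
\be \label{Theta} \Theta\Psi_o(\nu)=-\f{3\pi G}{4\lambda^2}\,\nu\,
\big[(\nu+2\lambda)\Psi_o(\nu+4\lambda)-2\nu\Psi_o(\nu)
+(\nu-2\lambda)\Psi_o(\nu-4\lambda)\big]. \ee
It acts on symmetric functions on the lattice $4\lambda\Z$, with weight
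$1/|\nu|$ in the norm. Put $\nu=2\lambda\mu$ and absorb the weight into
the wave function. The Hilbert space $\Hg$ then consists of the
sequences in $\ell^2(\Z)$ supported on even positive $\mu$, and
$x=\e\mu$.

We use the $su(1,1)$ structure of the model \cite{mb,lm}. On
$\ell^2(\Z)$ define
\be K_0|\mu\ket=\mu|\mu\ket,\qquad
K_+|\mu\ket={\rm sgn}(\mu)\sqrt{\mu(\mu+1)}\,|\mu+1\ket,\qquad
K_-=K_+^\dagger, \ee
and let $K_1=(K_++K_-)/2$ and $J=(K_+-K_-)/2i$. Comparing matrix
elements gives $\Theta=12\pi G\,J^2$ on $\Hg$. These operators generate
the sum of two discrete series representations and the trivial one. In
particular $e^{itJ}$ preserves the sequences supported on $\mu>0$ and
the rapidly decreasing sequences. Since $i[K_0,J]=K_1$ and
$i[K_1,J]=K_0$,
\be \label{heis} e^{-itJ}K_0\,e^{itJ}=\cosh t\;X_t,\qquad
X_t:=K_0+\tanh t\;K_1 . \ee
The coefficients of $X_t$ stay bounded for all $t$. This is what will
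make our estimates uniform in time.

Let $\iota$ be $\sqrt2$ times the orthogonal projection onto $\Hg$. The
operator $(-1)^\mu$ anticommutes with $J$. Moreover $J$ has no kernel
on $\mu>0$, since the only solution of its recurrence decays like
$\mu^{-1/2}$. Hence $\iota$ maps the subspace $\{\mu>0,\ J>0\}$
unitarily onto $\Hg$. We represent $\Psi_o\in\Hg$ by its preimage
\be \Psi=\sqrt2\;1_{J>0}\,\Psi_o,\qquad \iota\Psi=\Psi_o . \ee

We call a unit vector $\Psi_o\in\Hg$ \emph{admissible} if each of the
events $|J|\notin[j_1p,\,p]$ and $K_0>Rp$ has probability at most
$p^{-2}$. This only says that the clock momentum is of order $p$ and
that $t=0$ is near the bounce. An admissible state may be widely
spread, arbitrarily squeezed, or a superposition of distinct universes.

\subsection{Operators and phase space functions}
\label{s2.3}

Let $\theta$ be a parameter, bounded below by a positive constant, such
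that
\be \label{kappa} \kappa:=\theta^2/p\le\kappa_1 \ee
for some fixed $\kappa_1$. A \emph{symbol} is a smooth function $A(z)$,
scalar or Hilbert space valued, whose derivatives of each order
$n\ge0$ are bounded by $C_n\theta^n$. For functions, $A=O(s)$ means
that $A/s$ is a symbol. For vectors and operators, $O(s)$ refers to the
norm. Define
\be \bra\mu|\Op(A)|\mu'\ket=\int\f{\dd\beta}{2\pi}\,
A(\e\mu,\beta)\,e^{-i(\mu-\mu')\beta}, \ee
and let the Weyl operator $W(A)$ be given by the same formula with
$\e(\mu+\mu')/2$ in place of $\e\mu$. For symbols $A,B$ we have
\begin{align}
&\|\Op(A)\|\le C,\qquad \Op(A)=W(A)+O(\kappa), \label{S1}\\
&W(A)W(B)=W\big(AB+\tfrac{i\e}{2}\{A,B\}\big)+O(\kappa^2), \label{S2}\\
&W(A)\ge-C\kappa^2\quad\hbox{if $A$ is scalar and $A\ge0$}. \label{S3}
\end{align}
The constants depend on finitely many of the $C_n$.

In the variable $\theta z$, these are the standard theorems on
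$L^2(\R)$ for symbols with bounded derivatives and Planck constant
$\kappa$. Equations (\ref{S1}) and (\ref{S2}) are the
Calder\'on-Vaillancourt and composition theorems \cite{calc}, and
(\ref{S3}) is the Fefferman-Phong inequality \cite{fp}. They pass to
$\ell^2(\Z)$ as follows. If $A$ is periodic in $\beta$, its operator on
$L^2(\R,\dd x)$ is a direct integral of operators on the lattices
$\e(\Z+s)$, and these depend continuously on $s$. A bound on the
integral is therefore a bound on every fiber.

We also need functions of $X=J$ and $X=X_t$. Their classical
counterparts are $\bar X=j$ and $\bar X=x_t/\cosh t$. Let $A$ be a
symbol supported in a fixed bounded range of $x$. Let $\G$ satisfy
$|\G(s)|\le C(1+s^2)$ and be smooth on a fixed neighborhood of the
values taken by $\bar X$ on the support of $A$. We claim that,
uniformly in $t$,
\be \label{func} \G(\e X)\,\Op(A)=\Op\big(\G(\bar X)A
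+i\e\,\partial_\beta[\G(\bar X)]\,\partial_xA\big)+O(\e). \ee

To prove this, let $E$ be the shift $|\mu\ket\mapsto|\mu+1\ket$. Then
$K_\pm-K_0E^{\pm1}$ is bounded, and
\be \e K_0\,\Op(A)=\Op(xA),\qquad
E^{\pm1}\Op(A)=\Op\big(e^{\pm i\beta}A(x\mp\e,\beta)\big). \ee
A Taylor expansion, whose remainder is $O(\e^2\theta^2)=O(\e)$, gives
(\ref{func}) for $\G(s)=s$. The error has its range in $|\mu|\le Cp$,
where $\e X$ is bounded. We can therefore iterate and obtain the case
$\G(s)=s^2$.

Next put $A_s=e^{is\bar X}A+i\e\,\partial_\beta(e^{is\bar X})\,
\partial_xA$. The linear case gives
$\e X\Op(A_s)=-i\partial_s\Op(A_s)+O(\e)$, with a constant that grows
at most polynomially in $s$. By Duhamel's formula,
$e^{is\e X}\Op(A)=\Op(A_s)+O(\e)$, again with polynomial growth. A
Fourier integral in $s$ now gives (\ref{func}) for $\G\in C_c^\infty$.

Finally, take $\chi_0\in C_c^\infty$ equal to $1$ near the values of
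$\bar X$ and supported where $\G$ is smooth. The cases already proved
show that $(1+\e^2X^2)(1-\chi_0(\e X))\Op(A)=O(\e)$. This bounds the
contribution of $\G(1-\chi_0)$ and completes the proof.

As a first application we show that admissible states are localized in
$\K$. Choose smooth functions $\chi_1,\chi_2$ equal to $1$ on $[j_1,1]$
and $[0,R]$ respectively, with supports so little larger that $\chi=1$
on the support of $\chi_1(j)\chi_2(x)$. Admissibility and (\ref{func})
with $\theta=1$ give
\be \Psi=\sqrt2\,\chi_1(\e J)\chi_2(\e K_0)\Psi_o+O(\e)
=\sqrt2\,\Op\big(\chi_1(j)\chi_2(x)\big)\Psi_o+O(\e). \ee
From (\ref{S1}) and (\ref{S2}), again with $\theta=1$, it follows that
\be \label{loc} \Op(\chi)\Psi=\Psi+O(\e),\qquad
\bra\chi^2\ket=1+O(\e). \ee
Here and below $\bra A\ket:=\bra\Psi,W(A)\Psi\ket$.

To describe semiclassical states, let $|z\ket$ be the sequence
$(\e/\pi)^{1/4}e^{-i\mu\beta}e^{-(\e\mu-x)^2/2\e}$. The Husimi measure
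$\dd m_\Psi=|\bra z|\Psi\ket|^2\,\dd z/2\pi\e$ is a probability
measure. The integral $\int A\,\dd m_\Psi$ is the expectation value of
the Weyl operator of $A$ smoothed by a Gaussian of variance $\e/2$.
Hence, for scalar symbols,
\be \label{hus} \bra A\ket=\int A\,\dd m_\Psi+O(\kappa). \ee
We call an admissible state \emph{peaked} at $z_0\in\K$ if
\be \label{peak} \Big|\int A\,\dd m_\Psi-A(z_0)\Big|\le
C_0\,\|A\|_{C^2}/p \ee
for all $A\in C^2$, with $C_0$ fixed. This is a way of saying that the
mean is $z_0+O(1/p)$ and the variance is $O(1/p)$, without using
unbounded observables.

The main examples are the \emph{Gaussian} states. Take $z_0$ in a fixed
compact subset of the interior of $\K$, and $\omega$ in a fixed compact
subset of ${\rm Re}\,\omega>0$. Let
$\Upsilon(Z)\propto e^{-\omega Z^2/2}$ be normalized in $L^2(\R)$, and
put
\be \label{gauss} \Psi_\Upsilon(\mu)=p^{-1/4}e^{-i\mu\beta_0}\,
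\Upsilon(Z),\qquad Z=\sqrt p\,(\e\mu-x_0). \ee
Taylor expansion gives $(\e J-j_0)^n\Psi_\Upsilon=O(\e^{n/2})$ for
every $n$. By Chebyshev's inequality, the normalized vector
$\Psi_o\propto\iota\Psi_\Upsilon$ is admissible for large $p$, and
$\Psi-\Psi_\Upsilon$ is smaller than any power of $\e$. Up to equally
small errors, the Husimi measure is a Gaussian with mean $z_0$ and
variance $O(\e)$. The state is therefore peaked at $z_0$.

\section{The test quantum field}
\label{s3}

We consider one real mode of a Klein-Gordon field, with wave number
$k\ne0$ and mass $m\ge0$. We first solve its dynamics on the metrics
$g_z$, keeping track of the dependence on $z$, and then define its
dynamics on the quantum geometry.

\subsection{The mode on classical FLRW backgrounds}
\label{s3.1}

In harmonic time the Hamiltonian of the mode is
$H_k=\f12[p_k^2+(k^2a^4+m^2a^6)q_k^2]$. Put
$q_k=(\ell^3/12\pi Gp)^{1/2}q$ and $\Pi=-i\partial_q$. Then
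\be 2\ell^3H_k=12\pi G\hbar^2\,p\,\big(\Pi^2+w(x)^2q^2\big),\qquad
w(x)^2=\Omega^2|x|^{4/3}+M^2x^2, \ee
where $\Omega=\gamma\lambda k/3a_*$ and $M=\gamma\lambda m/3$. On the
metric $g_z$ the state $u_t(z)$ of the mode obeys
\be \label{sch} i\dot u=Fu,\qquad
F=\f1{2j}\big(\Pi^2+w(x_t)^2q^2\big),\qquad u_0=\psi . \ee
Its frequency and accumulated phase are
\be f_t(z)=w(x_t)/j,\qquad \vt_t(z)=\int_0^tf_s\,\dd s. \ee
For $m=0$, $\vt_t$ is $k$ times the conformal time of $g_z$.

We work on an interval $|t|\le\tau$ with $\tau\ge1$, and define
\be \label{theta} \bw(t)=w(\cosh t),\qquad
\theta=\int_0^\tau\bw(t)\,\dd t . \ee
This is the $\theta$ used in section \ref{s2.3} from now on. We assume
that $\bw(0)\ge w_0$ for some fixed $w_0>0$. For $t\ge0$ the
logarithmic derivative of $\bw$ lies between $\f23\tanh t$ and
$\tanh t$. Consequently
\be \label{wbounds} \int_{\R}\f{\dd t}{\bw}\le C,\qquad
\int_0^{|t|}\bw\,\dd s\le C\bw(t),\qquad
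c\,\theta\le\bw(\tau)\le C\theta . \ee
On $\K'$, the function $\ln(f_t/\bw(t))$ is bounded together with all
its derivatives in $t$ and $z$. Hence $\vt_t$ and all its
$z$-derivatives are bounded by $C\bw(t)$.

Let $N=\f12(q^2+\Pi^2)$ and $\Sigma=\f12(q\Pi+\Pi q)$. Let $S(w)$ be
the dilation $\psi(q)\mapsto w^{1/4}\psi(\sqrt w\,q)$. The initial
state is $\psi=S(\bw(0))\psi_0$, where $\psi_0$ is a fixed normalized
Schwartz function.

\emph{Convention:} The positive constants $c,C$ may depend on
$j_1,R,\chi,w_0,\psi_0,\kappa_1,C_0$ and on the compact sets of
Gaussian parameters. They depend on nothing else. We always take $p$
larger than such a constant.

To solve (\ref{sch}), put
\be h=\f{\dot f}{2f},\qquad \sigma=\f{\dot h-h^2}{f},\qquad
L=S(w(x_t))\,e^{-ihq^2/2f}. \ee
Conjugation by $S$ turns the generator into $fN+h\Sigma$, and the
second factor removes $\Sigma$. The result is
\be \label{frame} L^{-1}(i\partial_t-F)L=i\partial_t-fN
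+\tfrac12\sigma q^2 . \ee
Therefore
\be \label{u} u=L\,e^{-i\vt N}y,\qquad
i\dot y=-\tfrac12\sigma\,q_\vt^2\,y,\qquad
q_\vt=q\cos\vt+\Pi\sin\vt , \ee
with $y_0=L_0^{-1}\psi$.

We now show that all the rapid dependence on $z$ is in the explicit
phase. More precisely, on $\K'$ and for every $l$,
\be \label{y} \|N^ly_t\|\le C,\qquad
\|N^l\partial_z^ny_t\|\le C\,\bw(t)^{n-1}\quad(n\ge1). \ee
The function $\sigma$ and its derivatives are bounded by $C/\bw$, which
is integrable. By Gronwall's inequality, the propagator $\mathcal Y_t$
of (\ref{u}) and its inverse are then uniformly bounded in each norm
$\|N^l\cdot\|$. This gives the first bound.

For $n=1$ we use Duhamel's formula. The only source term that is not
absolutely integrable uniformly in $\tau$ is
\be \int_0^t\mathcal Y_t\mathcal Y_s^{-1}\;
\f{\sigma\,\partial_z\vt}{f}\;\f{\dd(q_\vt^2)}{\dd s}\;y_s\,\dd s . \ee
The coefficient $\sigma\partial_z\vt/f$ and its $s$-derivative are
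bounded by $C/\bw(s)$, and so are the $s$-derivatives of
$\mathcal Y_s^{-1}$ and $y_s$. One integration by parts shows that this
term is bounded. For $n\ge2$, induction bounds the source by
$C\bw(s)^{n-1}$, and (\ref{wbounds}) completes the proof of (\ref{y}).

From now on, an estimate $O(s)$ for a vector such as $y$ includes all
powers of $N$. For a vector such as $u$, it is understood after
multiplication by $L^{-1}$. The operator $S(\bw(t))^{-1}L$ and its
$z$-derivatives are uniformly bounded on Schwartz space. Thus $\chi u$
is a symbol, and each of $\Pi^2$, $\bw^2q^2$, $F$ and $\partial_zF$
raises an estimate by one factor of $\bw=\bw(t)$.

Finally we compute the Poisson bracket of the frequencies at two times.
Let $\alpha_s\in[\f23,1)$ be the value of $\dd\ln w/\dd\ln x$ at $x_s$.
Then $\partial_{t_B}\ln f_s=-\alpha_s\tanh(s-t_B)$ and
$\partial_j\ln f_s=-(1-\alpha_s)/j$. It follows that
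\begin{align} \label{bracket}
\{f_s,f_{s'}\}&=\f{f_sf_{s'}}{j}\,(1-\alpha_s)(1-\alpha_{s'})\,
(b_s-b_{s'}),\\
b_s&:=\big(2+3M^2x_s^{2/3}/\Omega^2\big)\tanh(s-t_B).\nonumber
\end{align}
Since $b_s$ is strictly increasing, \emph{the bracket is positive
whenever $s>s'$.}

\subsection{The mode on quantum FLRW backgrounds}
\label{s3.2}

In our variables, the AKL constraint on $\Hg\otimes L^2(\R)$ reads
\be \label{D} -\partial_t^2\Pp=D\,\Pp,\qquad
D=J^2-p\,\big(\Pi^2+w(\e K_0)^2q^2\big). \ee
On finitely supported sequences of Schwartz functions, $D$ is symmetric
and commutes with complex conjugation. It therefore has self-adjoint
extensions. We fix \emph{any} one of them and denote it again by $D$.

As in \cite{akl}, physical states lie in the positive spectral subspace
of $D$ and evolve with $H=\sqrt D$. We take initial data as close to a
product as this allows:
\be \label{phys} \Pp(t)=e^{itH}\,
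\f{1_{D>0}\,(\Psi_o\otimes\psi)}{\|1_{D>0}\,(\Psi_o\otimes\psi)\|},
\ee
with $\Psi_o$ admissible. We will see that the denominator is close to
$1$.

All predictions for the mode at time $t$ are contained in its reduced
density matrix $\rho(t)$. We measure its impurity by
\be \delta(t)^2=1-\big(\hbox{largest eigenvalue of }\rho(t)\big)
=\min_{\psi'}\big\|(1-|\psi'\ket\bra\psi'|)\Pp(t)\big\|^2 , \ee
where $\psi'$ runs over unit vectors of the mode. On any classical FLRW
metric $g$, the initial state $\psi$ evolves into a pure state
$\rho_g(t)$. Hence
\be \label{pure} \|\rho(t)-\rho_g(t)\|_1\ge2\,\delta(t)^2
\qquad\hbox{for every }g . \ee

\section{Comparison}
\label{s4}

We first solve (\ref{phys}) up to a controlled error. We then examine
the solution below the threshold $\theta\sim\sqrt p$ and at the
threshold. In the last subsection we optimize over all states of
geometry. Condition (\ref{kappa}) is assumed everywhere except in
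Result 4.

\subsection{Solution of the constraint}
\label{s4.1}

We will construct an approximate solution of the second order equation
(\ref{D}), and then show that it is close to the solution of the square
root equation.

For a mode valued function $A=O(1)$ supported in $\K'$, put
\be \mathcal T_t[A]=\iota\,e^{itJ}\,\Op(A)\Psi . \ee
This is a rapidly decreasing sequence with values in a finite
dimensional space of Schwartz functions. It belongs to the domain of
the closure of the symmetric operator (\ref{D}). All extensions
therefore act on it in the same way.

Let $\Xi(t)=\mathcal T_t[U_t]$, with $U$ to be chosen. By (\ref{heis}),
\be (\partial_t^2+D)\Xi=\iota\,e^{itJ}\Big[\partial_t^2+2iJ\partial_t
-p\big(\Pi^2+w(\e\cosh t\,X_t)^2q^2\big)\Big]\Op(U)\Psi . \ee
The function $s\mapsto w(s\cosh t)^2/\bw(t)^2$ is a convex combination
of $|s|^{4/3}$ and $s^2$. On $\K'$, $\bar X_t$ stays in a fixed compact
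subset of $(0,\infty)$. So (\ref{func}) applies uniformly in $t$. If
$U=O(1)$ and $\dot U,\,\e\ddot U=O(\bw)$, it gives
\begin{align}
(\partial_t^2+D)\Xi&=p\,\mathcal T_t[r]+O(\bw),\nonumber\\
r&=2j\,(i\dot U-FU)+\e\ddot U
+2i\e\big[\partial_\beta j\;\partial_x(i\dot U)
-\partial_\beta(jF)\,\partial_xU\big]. \label{r0}
\end{align}
Suppose also that $i\dot U-FU=O(\e\bw^2)$. Since
$\e\bw\theta\le C$, we may then replace $i\dot U$ by $FU$ in the square
bracket, and we find
\be \label{r} r=2j\Big(i\dot U-FU-i\e\,\partial_\beta F\,\partial_xU
+\f{\e}{2j}\,\ddot U\Big)+O(\e\bw). \ee

The choice $U=\chi u$ cancels the first two terms. To cancel the other
two as well, we take
\be \label{U} U=\chi\,L\,(1+\e\,\zeta\,\Sigma N)\,\tilde u,\qquad
\tilde u=e^{-i\vt N-i\tilde\phi N^2}\,y, \ee
where, with $w=w(x_t)$,
\be \label{phit} \zeta=\f i2\,\partial_x\vt\;\partial_\beta\ln w,\qquad
\tilde\phi_t=\e\int_0^t\Big(\partial_x\vt\;\partial_\beta f
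+\f{f^2}{2j}\Big)\dd s . \ee
All derivatives of $\zeta$ are $O(\bw)$, and all derivatives of
$\tilde\phi$ are $O(\e\bw^2)$, hence bounded. Note that
$U_0=\chi\psi$. Up to errors $O(\e\bw)$, we claim that
\begin{align}
i\dot U-FU&=\chi L\Big[\dot{\tilde\phi}\,N^2+\f\e2\,f\,\partial_x\vt\;
 \partial_\beta\ln w\;(q^2-\Pi^2)N\Big]\tilde u, \label{a}\\
i\e\,\partial_\beta F\,\partial_xU&=\e\,\partial_x\vt\;\chi L
 \Big[\partial_\beta f\,N+\f12f\,\partial_\beta\ln w\;(q^2-\Pi^2)\Big]
 N\tilde u, \label{b}\\
\e\ddot U&=-\e f^2\,\chi L\,N^2\tilde u. \label{c}
\end{align}

Equation (\ref{a}) follows from (\ref{frame}) and
$[\Sigma,N]=i(\Pi^2-q^2)$. Moving $e^{-i\tilde\phi N^2}$ past
$\sigma q^2$ costs $O(\sigma\tilde\phi)=O(\e\bw)$. The other omitted
terms are of order $\e\dot\zeta$, $\e\zeta\sigma$ and
$\e\zeta\dot{\tilde\phi}$, each of which is $O(\e\bw)$.

For (\ref{b}), the bounds (\ref{y}) give
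$\partial_xU=-i\,\partial_x\vt\;\chi LN\tilde u+O(1)$. The square
bracket in (\ref{b}) is exactly $S^{-1}(\partial_\beta F)S$, with
$S=S(w(x_t))$. The second factor of $L$ changes it only by a quadratic
operator with bounded coefficients, because $h/f=O(1/\bw)$.

For (\ref{c}), the term in which both time derivatives bring down
$-ifN$ is $-f^2\chi LN^2\tilde u+O(\e\bw^3)$. Every other term is
$O(\bw)$, and so is $\e\bw^3$.

These formulas confirm the assumptions made on $U$. When they are
inserted in (\ref{r}), the terms in $q^2-\Pi^2$ cancel, and the terms
in $N^2$ cancel by (\ref{phit}). Thus $r=O(\e\bw)$, and
\be \label{res} \int_{-\tau}^{\tau}\|(\partial_t^2+D)\Xi\|\,\dd t
\le C\theta . \ee

We turn to the square root. By (\ref{func}), any $A=O(1)$ supported in
$\K'$ satisfies
$\e^2D\,\mathcal T_t[A]=\mathcal T_t[j^2A]+O(\e\theta)$; the field term
in $D$ contributes only $O(\e\bw)$. Apply this to $e^{isj^2}A$, and use
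Duhamel's formula and a Fourier integral as in section \ref{s2.3}. For
$\G\in C_c^\infty$ we obtain
\be \label{funcD} \G(\e^2D)\,\mathcal T_t[A]=\mathcal T_t[\G(j^2)A]
+O(\e\theta). \ee
Let $P=\G_0(\e^2D)$, where $\G_0\in C_c^\infty(0,\infty)$ equals $1$ on
the values of $j^2$ in $\K'$. Then
\be \label{P} P\,\Xi(t)=\Xi(t)+O(\e\theta). \ee
By (\ref{func}), $\dot\Xi(0)=ip\,\mathcal T_0[jU_0]+O(\theta)$. Using
(\ref{funcD}) with $\G_0(s)$ and with $\sqrt s\,\G_0(s)$, we get
\be \label{freq} P\,\dot\Xi(0)=iHP\,\Xi(0)+O(\theta). \ee
On the range of $P$ we have $H\ge cp$, and
\be P\,\Xi(t)=\cos(tH)\,P\,\Xi(0)+\f{\sin tH}{H}\,P\,\dot\Xi(0)
+\int_0^t\f{\sin(t-s)H}{H}\,P\,(\partial_s^2+D)\Xi\,\dd s . \ee
With (\ref{res}) and (\ref{freq}), this gives
$P\,\Xi(t)=e^{itH}P\,\Xi(0)+O(\theta/p)$.

By (\ref{loc}), $\Xi(0)=\Psi_o\otimes\psi+O(\e)$. So (\ref{P}) shows
that the projection and the normalization in (\ref{phys}) change the
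initial data by only $O(\theta/p)$. We conclude that
\be \label{sol} \Pp(t)=\iota\,e^{itJ}\,\Op(\chi L\tilde u)\Psi
+O(\theta/p),\qquad |t|\le\tau , \ee
where the term $\e\zeta=O(\theta/p)$ has been absorbed in the error.

Finally, (\ref{func}) with $\G=1_{(0,\infty)}$ shows that
$\Op(\chi L\tilde u)\Psi$ lies within $O(\theta/p)$ of the subspace
$\{\mu>0,\ J>0\}$. There $\iota e^{itJ}$ is an isometry that acts only
on the geometry. Hence, uniformly over all orthogonal projections $Q$
on the Hilbert space of the mode,
\begin{align}
\|Q\Pp(t)\|&=\|\Op(\chi\,QL\tilde u)\Psi\|+O(\theta/p) \label{main1}\\
&=\|W(\chi\,Qu_t)\Psi\|+O(\kappa). \label{main2}
\end{align}
The second line uses $\tilde\phi=O(\kappa)$ and (\ref{S1}). Both
estimates hold for every admissible state.

\subsection{Recovery of the classical background}
\label{s4.2}

Let $\Psi_o$ be peaked at $z_0$. The function $A=\chi^2\|Qu_t\|^2$ is a
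scalar symbol, so $\|A\|_{C^2}\le C\theta^2$. Using (\ref{main2}),
(\ref{S2}), (\ref{hus}) and (\ref{peak}) in turn,
\be {\rm tr}\,Q\rho(t)=\bra A\ket+O(\kappa)
=\int A\,\dd m_\Psi+O(\kappa)=\|Qu_t(z_0)\|^2+O(\kappa). \ee
The trace distance between two density matrices is twice the supremum
of such differences over $Q$. We have thus proved:\\

\noindent\textbf{Result 1.} \emph{For every self-adjoint extension of
the constraint and every admissible state peaked at $z_0$,}
\be \label{R1} \sup_{|t|\le\tau}
\|\rho(t)-\rho_{g_{z_0}}(t)\|_1\le C\,\theta^2/p . \ee

This is the conclusion reached by AKL, now with an error bound and
without their three approximations. The metric $g_{z_0}$ is the
effective metric (\ref{metric}). It is finite even though the moments
of the scale factor are not.

\subsection{The threshold}
\label{s4.3}

When $\kappa$ is of order one, (\ref{R1}) says nothing, but
(\ref{main1}) is still accurate to $O(p^{-1/2})$. We now evaluate it
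for a Gaussian state (\ref{gauss}).

By Poisson summation, $\Op(A)\Psi_\Upsilon$ is obtained by acting on
$\Upsilon\in L^2(\R)$ and then sampling on the lattice as in
(\ref{gauss}). The operator acting on $\Upsilon$ is $A$ with
$x-x_0=\sqrt\e\,Z$ ordered to the left of
$\beta-\beta_0=i\sqrt\e\,\partial_Z$. We denote this pair of operators
by $\hat z-z_0$.

In $\chi L\tilde u$, replace $\vt$ by its linearization at $z_0$, and
replace $\chi,L,\tilde\phi,y$ by their values at $z_0$. Regard the
change as a function of $\sqrt p\,(z-z_0)$. By (\ref{y}) and
$\theta\sqrt\e\le C$, the change and each of its derivatives are
bounded by $\sqrt\e$ times a polynomial. Its effect on $\Upsilon$ is
therefore $O(\sqrt\e)$ in every Schwartz norm. The lattice has spacing
$p^{-1/2}$ in $Z$, so for the Schwartz functions that occur here,
lattice sums equal integrals up to errors smaller than any power of
$\e$.

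It remains to order the exponential. With all functions now evaluated
at $z_0$, let
\be \hat\xi_t=\nabla\vt_t\cdot(\hat z-z_0). \ee
Since $[\hat\beta,\hat x]=i\e$, the ordered exponential equals
$e^{-i\hat\xi N}\exp(\f{i\e}2\,\partial_x\vt\,\partial_\beta\vt\,N^2)$.
The total coefficient of $-iN^2$ is therefore
$\tilde\phi-\f\e2\partial_x\vt\,\partial_\beta\vt$, which equals
\be \label{phi} \phi_t=\f1{2p}\int_0^t
\Big(\{f_s,\vt_s\}+\f{f_s^2}{j}\Big)\dd s . \ee
Equation (\ref{main1}) becomes
\be \label{lin} \|Q\Pp(t)\|=\Big\|\,QL\,
e^{-i(\vt+\hat\xi)N-i\phi N^2}\,\Upsilon\otimes y\,\Big\|
+O(p^{-1/2}). \ee
In the state $\Upsilon$, the variable $\hat\xi_t$ is Gaussian with mean
zero. Call its variance $v_t$. Tracing over $\Upsilon$ gives:\\

\noindent\textbf{Result 2.} \emph{Let $\Psi_o$ be Gaussian and let
$\theta^2/p\le\kappa_1$, with $\kappa_1$ arbitrary but fixed. Use the
basis $L_t(z_0)|n\ket$, where $N|n\ket=(n+\f12)|n\ket$. For
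$|t|\le\tau$, up to an error $O(p^{-1/2})$ in trace norm,}
\be \label{R2} \rho(t)_{nn'}=\rho_{g_{z_0}}(t)_{nn'}\,
\exp\Big[-\tfrac12v_t\,(n-n')^2-i\phi_t\,(n-n')(n+n'+1)\Big]. \ee

The damping factor describes fluctuations of the phase, and for $m=0$
these are fluctuations of the light cone. The phase $\phi_t$ is a
self-interaction of the mode through the geometry. Its second term in
(\ref{phi}) is of second order in the expansion of the square root, and
so is absent from the AKL equation. By (\ref{bracket}), both terms are
non-negative for $t>0$, and $c\kappa\le\phi_\tau\le C\kappa$. For $m=0$
and $\tau\to\infty$ we have $f_t\sim e^{2t/3}$, and
$\phi_\tau/\vt_\tau^2\to1/(6pj)$.

The law (\ref{R2}) cannot in general be reproduced even by a random
classical metric. To see this, let $1\ll\bw(0)\ll\sqrt p$ and $x_0=1$,
and let $\psi_0$ be a coherent state of non-zero amplitude. Then
$y_t(z_0)\to\psi_0$. Choose $\tau$ so that $\phi_\tau=\pi/2$, and
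squeeze $\Upsilon$ so that $v_\tau$ is a small constant. Up to a linear
canonical transformation, $\rho(\tau)$ is then close to a superposition
of two opposite coherent states \cite{ys}. The Wigner function of this
superposition is negative somewhere \cite{hudson}. Each classical
metric, on the other hand, maps $\psi$ to a Gaussian state, so any
average over metrics has a non-negative Wigner function. The values of
the Wigner function are continuous in trace norm. Hence $\rho(\tau)$
stays a finite distance from all such averages as $p\to\infty$.

\subsection{Optimization over all states of geometry}
\label{s4.4}

Squeezing can reduce $v_t$ at one chosen time. We now show that no
state of geometry can keep the mode pure at both $t=\tau$ and
$t=-\tau$. We make two further assumptions:
\be \label{ass} \hbox{$\psi_0$ is neither even nor odd in $q$},\qquad
M\cosh^{1/3}\tau\le\Omega . \ee
The first holds for every coherent state of non-zero amplitude. The
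second says that the mode stays relativistic, and it is automatic for
$m=0$. A subscript $\pm$ will denote the value at $t=\pm\tau$.

Let $\Delta_t(z)$ be the dispersion of $N$ in the state $y_t(z)$. The
weights of the even and odd parts of $y_t$ are conserved. The mean of
$n$ is at least $\f12$ away from all even integers or from all odd
ones. With (\ref{y}), this gives $c\le\Delta_t\le C$ and
$\partial_z\Delta_t=O(1)$. Define
\be \label{Gamma} \Gamma=\Delta_+\Delta_-\{\vt_-,\vt_+\}
=\Delta_+\Delta_-\int_0^\tau\!\dd s\int_{-\tau}^0\!\dd s'\,
\{f_s,f_{s'}\}. \ee
By (\ref{bracket}) the integrand is positive. By (\ref{ass}),
$1-\alpha_s\ge c$. On the square $s\ge\tau-\f12$, $s'\le-\tau+\f12$ we
have $b_s-b_{s'}\ge c$ and $f_s,f_{s'}\ge c\,\theta$. Therefore, on
$\K'$,
\be \label{Gb} c\,\theta^2\le\Gamma\le C\theta^2,\qquad
|\nabla\Gamma|\le C\theta^2 . \ee

\emph{The lower bound.} Let $\Gamma'=\min_{\K'}\Gamma$ and
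$e_0=\theta^{-1}+\sqrt\kappa$. We will show that, for $\kappa\le1$ and
every admissible state,
\be \label{lower} \max(\delta_+^2,\delta_-^2)\ge\f{\Gamma'}{2p}
-C\kappa\,e_0 . \ee
The idea is to build two real functions whose operators are small on
$\Psi$ when the mode is nearly pure, but whose bracket is large. We may
assume $\delta_\pm^2\le\Gamma'/2p\le C\kappa$, since otherwise there is
nothing to prove.

At either time, let $\psi'$ be an eigenvector of $\rho$ with the
largest eigenvalue. Put $Q=1-|\psi'\ket\bra\psi'|$ and
$d=\chi^2\|Qu\|^2$. By (\ref{u}) and (\ref{y}),
\be \label{rank} \partial_zu=-i\,\partial_z\vt\;\mathsf N u+O(1),
\qquad \mathsf N=LNL^{-1}. \ee
For $A=\chi Qu$, the leading terms of $\partial_xA$ and
$\partial_\beta A$ are real multiples of the same vector. They cancel
in the bracket $\{A^\dagger,A\}$, which is therefore only $O(\theta)$.
So (\ref{S2}) gives
$\|W(A)\Psi\|^2=\bra d\ket+O(\e\theta+\kappa^2)$. By (\ref{main2}),
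$\|W(A)\Psi\|\le\delta+C\kappa$. Together these give
\be \label{d} \bra d_\pm\ket\le\delta_\pm^2+C\kappa\,e_0\le C\kappa .
\ee

Let $\mathsf n=\mathsf N-\bra u,\mathsf Nu\ket$ and
$u'=\mathsf nu/\Delta$. Then $u'$ is a unit vector orthogonal to $u$,
and it also satisfies (\ref{rank}). Define the real symbol
\be Y=\chi\;{\rm Im}\,\bra u',Qu\ket . \ee
By the Cauchy-Schwarz inequality, $Y^2\le d$. Applying (\ref{S2}), and
(\ref{S3}) to $d-Y^2$, we obtain
\be \label{Y} \|W(Y_\pm)\Psi\|^2\le\bra d_\pm\ket+C\kappa^2
\le\delta_\pm^2+C\kappa\,e_0 . \ee

Next we differentiate $Y$. From (\ref{rank}),
\be \partial_z\bra u',Qu\ket=i\,\partial_z\vt\,
\big(\bra\mathsf nu',Qu\ket-\Delta\,\bra u',Qu'\ket\big)+O(1). \ee
Here $|\bra\mathsf nu',Qu\ket|\le C\|Qu\|$. By Bessel's inequality for
the orthonormal pair $u,u'$,
\be 1-\bra u',Qu'\ket=|\bra\psi',u'\ket|^2\le
1-|\bra\psi',u\ket|^2=\|Qu\|^2 . \ee
Therefore $\partial_zY=-\chi\,(\Delta+\varrho)\,\partial_z\vt+O(1)$,
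with a real function $\varrho$ such that $|\varrho|\le C\|Qu\|$. Since
$2\chi^2\|Qu\|\le\sqrt\kappa+d/\sqrt\kappa$, we arrive at the pointwise
inequality
\be \{Y_-,Y_+\}\ge\chi^2\,\Gamma'
-C\theta^2\Big(e_0+\f{d_++d_-}{\sqrt\kappa}\Big). \ee
The difference of the two sides is non-negative and
$O(\theta^2\kappa^{-1/2})$. We apply (\ref{S3}) to it, at a cost of
$C\theta^2\kappa^{3/2}$. With (\ref{loc}) and (\ref{d}), this yields
\be \bra\{Y_-,Y_+\}\ket\ge\Gamma'-C\theta^2e_0 . \ee
The uncertainty relation for the self-adjoint operators $W(Y_\pm)$,
combined with (\ref{S2}), now gives
\be \|W(Y_+)\Psi\|\;\|W(Y_-)\Psi\|\ge\f\e2\,\bra\{Y_-,Y_+\}\ket
-C\kappa^2\ge\f{\Gamma'}{2p}-C\kappa\,e_0 . \ee
Comparison with (\ref{Y}) proves (\ref{lower}).

\emph{States that attain the bound.} Take $z_0$ in a compact subset of
the interior of $\K$. The linear operators $\Delta_\pm\hat\xi_\pm$ obey
$[\Delta_-\hat\xi_-,\Delta_+\hat\xi_+]=i\Gamma(z_0)/p$. Let $\Upsilon$
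be the ground state of the sum of their squares. Then
\be \Delta_+^2v_+=\Delta_-^2v_-=\Gamma(z_0)/2p . \ee
By (\ref{Gb}) and $|\nabla\vt_\pm|\le C\theta$, the parameter $\omega$
of $\Upsilon$ stays in a fixed compact subset of
${\rm Re}\,\omega>0$. In (\ref{lin}), let $Q$ project orthogonally to
$u_\pm(z_0)$, and expand the exponential to first order in $\hat\xi$.
This gives $\delta_\pm\le\Delta_\pm\sqrt{v_\pm}+C(\kappa+p^{-1/2})$,
and hence
\be \label{upper} \delta_\pm^2\le\f{\Gamma(z_0)}{2p}+C\kappa\,e_0 . \ee

By (\ref{Gb}), $\Gamma/\theta^2$ is bounded below and uniformly
Lipschitz. We can therefore let $e_0\to0$ first, and then shrink $\K'$
to $\K$ and let the set of allowed $z_0$ exhaust the interior of $\K$.
Equations (\ref{lower}) and (\ref{upper}) then give:\\

\noindent\textbf{Result 3.} \emph{Assume (\ref{ass}). In any limit in
which $\theta\to\infty$ and $\theta^2/p\to0$, and for any self-adjoint
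extensions of the constraint,}
\be \label{R3} \inf_{\Psi_o\ {\rm admissible}}\;
\max\big(\delta(\tau)^2,\,\delta(-\tau)^2\big)
=\f{1+o(1)}{2p}\;\min_{\K}\,
\Delta_+\Delta_-\{\vt_-,\vt_+\}. \ee
\emph{Gaussian states are asymptotically optimal.}\\

For a massless field $\alpha_s=\f23$, and $b_s-b_{s'}\to4$ far from the
bounce. So as $\tau\to\infty$ the right side of (\ref{R3}) becomes
\be \label{29} \big(1+o(1)\big)\,\min_{\K}\;\f29\;\Delta_+\Delta_-\,
\f{k^2\,\eta_+\eta_-}{p\,j}\,, \ee
where $\eta_\pm$ are the lengths, in conformal time, of the intervals
between $t=0$ and $t=\pm\tau$.

Finally we remove the restriction on $\kappa$. The best accuracy that
any classical description can reach is
\be \mathcal E=\inf_{\Psi_o\ {\rm admissible}}\;\inf_g\;
\sup_{|t|\le\tau}\|\rho(t)-\rho_g(t)\|_1 , \ee
where $g$ runs over all FLRW metrics. The metric is allowed to depend
on the mode and on its state.

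By (\ref{lower}) and (\ref{Gb}), there are constants $\theta_0$ and
$\kappa_0$ such that $\max\delta_\pm^2\ge c\kappa$ whenever
$\theta\ge\theta_0$ and $\kappa\le\kappa_0$. Suppose now that
$\kappa>\kappa_0$, and that $\bw(0)\le c_0\sqrt p$ with $c_0$ small.
Then there is a time $\tau'\in[1,\tau]$ at which the phase
(\ref{theta}) equals $\sqrt{\kappa_0p}$. All our assumptions hold on
the shorter interval, so $\max\delta(\pm\tau')^2\ge c\kappa_0$. In both
cases (\ref{pure}) bounds $\mathcal E$ from below. Result 1 and the
trivial estimate $\mathcal E\le2$ bound it from above. We conclude:\\

\noindent\textbf{Result 4.} \emph{Assume (\ref{ass}). There are
constants $\theta_0,c_0,c,C>0$ such that, for $\theta\ge\theta_0$,
$w_0\le\bw(0)\le c_0\sqrt p$, large $p$ and every self-adjoint
extension,}
\be c\,\min(1,\theta^2/p)\le\mathcal E\le C\,\min(1,\theta^2/p). \ee

\section{Discussion}
\label{s5}

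We set out to find the range in which the AKL theory reduces to quantum
field theory on a classical metric. Under the assumptions of Result 4,
the reduction is possible if and only if $\theta\ll\sqrt p$, and in
that range the effective metric already achieves the optimal order of
accuracy. Three consequences deserve emphasis.
\begin{itemize}
\item Small energy density does not justify the product assumption.
  The ratio of the energy density of the mode to that of the clock is
  $2\bra u,Fu\ket/pj=O(\theta/p)$. It is only $O(p^{-1/2})$ when the
  classical description fails.
\item The failure is not confined to trans-Planckian modes or to high
  curvature. For a massless mode, $\theta$ is of order
  $\Omega\,(a/a_*)^2$. With $\Omega$ fixed, the threshold is reached at
  $a/a_*\sim p^{1/4}$, where the density is of order $p^{-3/2}$ in
  Planck units.
\item The obstruction is tied to the bounce. On a solution of
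  Einstein's equation, $\tanh(s-t_B)$ is replaced by a constant, and
  for $m=0$ the bracket (\ref{bracket}) vanishes. It is the change from
  contraction to expansion that makes $\eta_+$ and $\eta_-$ fail to
  commute at leading order.
\end{itemize}
Since the lower bound concerns purity, it applies equally to the
dressed metric, to its regularized versions \cite{kkl} and to mode
dependent metrics \cite{adl}. It is also stable under changes of the
initial data. The evolution is unitary, so a change of norm $s$ alters
$\delta(t)$ by at most $s$.

Our results have definite limits. The constants depend on $w_0$, so
modes far longer than the curvature radius at the bounce are not
covered uniformly. The lower bound uses $\Delta_\pm\ge c$. It says
nothing about the adiabatic vacuum of a very short mode, although a
classical metric that describes that mode must also describe its
coherent states. And because $p$ grows with the volume of the torus,
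the threshold lies at very large phases in a large universe. We
therefore make no claim about observable spectra.

Two extensions seem natural. For many massless modes, all phases are
proportional to the same conformal time. One expects the dispersion of
the total conformal energy to replace $k\Delta$ in (\ref{29}), and the
effect to be correspondingly larger. Proving this for infinitely many
modes would require a renormalized constraint. For inflationary models,
the group relation (\ref{heis}) is no longer available, and the
long-time estimates would need a different argument. The bracket of the
phases can still be computed from the effective dynamics, and it is the
natural candidate for the quantity that limits the classical
description there.

\end{document}
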